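\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\title{Sociable numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11A25; Secondary 11N37}
\keywords{Sociable numbers, amicable numbers, aliquot cycles, sum-of-divisors function}

\begin{document}
\begin{abstract}
Write $s(n)$ for the sum of the proper divisors of $n$. A positive integer is \textsf{sociable of order $k$} if it lies on a cycle of length $k$ of the map $s$; orders $1$ and $2$ give the perfect and the amicable numbers. Let $A_k(x)$ count the sociable numbers of order $k$ up to $x$. We prove that for all large $x$,
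\[
 A_3(x)\le \frac{x}{(\log x)^{\frac25\log_4x}},\qquad
 A_4(x)\le \frac{x}{(\log x)^{1/80}},\qquad
 A_5(x)\le \frac{x}{(\log x)^{11/10}},
\]
where $\log_j$ is the $j$-fold iterated logarithm. In particular, the sociable numbers of orders $3$ and $5$ have convergent reciprocal sums. For order $4$, the published bounds save less than any power of $\log_2x$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Iterating the function $s(n):=\sigma(n)-n$, the sum of the proper divisors of $n$, sometimes brings us back to where we started. We call $n$ \textsf{sociable of order $k$} if this first happens after $k$ steps. The resulting list $n_0,\dots,n_{k-1}$, with $s(n_i)=n_{i+1}$ and subscripts read modulo $k$, is a \textsf{$k$-cycle}. Orders $1$ and $2$ give the perfect and amicable numbers of antiquity. Longer cycles were not seen until 1918, when Poulet \cite{Poulet1918} found one of length $28$ together with
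\[
 12496\to14288\to15472\to14536\to14264\to12496.
\]
More than five thousand cycles of length greater than $2$ are now on record \cite{Moews}. Nearly all of them have length $4$, and none has length $3$.

Let $A_k(x)$ be the number of sociable $n\le x$ of order $k$. Strong upper bounds are available for the two classical orders. Wirsing \cite{Wirsing1959} showed that $A_1(x)\le x^{O(1/\log_2x)}$. Pomerance \cite{Pomerance1981} showed that $A_2(x)\le x\exp\{-(\log x)^{1/3}\}$ for large $x$, so that the amicable numbers have a convergent reciprocal sum, and he later sharpened this in \cite{Pomerance2015}. Pollack \cite{Pollack2026} has recently presented a proof, found by ChatGPT Astra, that
\begin{equation}\label{eq:amicable}
 A_2(x)\le x\exp\{-(\tfrac12+o(1))\log x\,\log_3x/\log_2x\}.
\end{equation}

All three estimates for $A_2(x)$ rest on the equation $\sigma(n_0)=\sigma(n_1)$. In a longer cycle, consecutive members never have the same divisor sum, because $\sigma(n_{i+1})-\sigma(n_i)=n_{i+2}-n_i$. Accordingly, far less is known for $k\ge3$. Table~\ref{tab:bounds} lists the bounds in the literature.

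\begin{table}[!ht]
\centering
\caption{Earlier upper bounds for $A_k(x)$, with $k\ge3$ fixed.}
\label{tab:bounds}
\small
\renewcommand{\arraystretch}{1.65}
\setlength{\tabcolsep}{4pt}
\begin{tabular*}{\textwidth}{@{\extracolsep{\fill}}lllll@{}}
\toprule
Result & Orders & Author(s) & Year & Reference\\
\midrule
$A_k(x)=o(x)$ & all & Erd\H{o}s & 1976 & \cite{Erdos1976}\\
$A_k(x)\ll x\exp\{-c\sqrt{\log_3x\,\log_4x}\}$ & all & Kobayashi--Pollack--Pomerance & 2009 & \cite{KPP2009}\\
$A_k(x)\le x/(\log_2x)^{1/2+o(1)}$ & odd & Kobayashi--Pollack--Pomerance & 2009 & \cite{KPP2009}\\
$A_k(x)\le x/(\log x)^{1+o(1)}$ & odd & Pollack & 2010 & \cite{Pollack2010}\\
\bottomrule
\end{tabular*}

\smallskip
\begin{minipage}{\textwidth}
\footnotesize
In the second row, $c$ is a positive constant.
\end{minipage}
\end{table}

We give a method that needs no coincidence between values of $\sigma$, and use it to prove the following.

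\begin{theorem}\label{thm:main}
For all large $x$,
\[
 A_3(x)\le \frac{x}{(\log x)^{\frac25\log_4x}},\qquad
 A_4(x)\le \frac{x}{(\log x)^{1/80}},\qquad
 A_5(x)\le \frac{x}{(\log x)^{11/10}}.
\]
\end{theorem}

By partial summation, the sum of the reciprocals of the sociable numbers of order $3$ converges, and the same holds for order $5$. To our knowledge, Pomerance's convergence theorem had not been extended to any order greater than $2$, and no power of $\log x$ had been saved for any even order greater than $2$.

The starting point is the telescoping identity
\begin{equation}\label{eq:telescope}
 \prod_{i=0}^{k-1}\left(\frac{\sigma(n_i)}{n_i}-1\right)=1.
\end{equation}
Primes larger than $y$ have little effect on the left side. Deleting them leaves a rational number very close to $1$ but not equal to $1$, and such a number has a large denominator. So the prime factors of $n_0\cdots n_{k-1}$ can have no long gaps. This much is the mechanism behind the finiteness theorems of Dickson \cite{Dickson1913} and Borho \cite{Borho1974}.

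Our main step is Proposition~\ref{prop:structural}, which holds for every $k\ge2$. It says that, for all but very few cycles, there are still no long gaps after any two consecutive members are removed. For $k=3$ and $k=4$ this is an unlikely property of a single integer $n$ and of a pair $n,s(n)$, respectively. For $k=5$ it constrains three consecutive members, and we show that two of these can be assumed to have very few prime factors.

The proof of that proposition recovers a divisor $e$ from approximate knowledge of $\sigma(e)/e$. This is a real-variable counterpart of the device in \cite{Pollack2026}, where a divisor is recovered from the residue class of the same fraction. The distribution of $\sigma(n)/n$ in short intervals was studied by Erd\H{o}s \cite{Erdos1974}. For odd orders we also use the alternating-sum identity \eqref{eq:alternating}, on which the bounds for odd $k$ in \cite{KPP2009,Pollack2010} are based.

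Theorem~\ref{thm:main} has definite limits. It says nothing about the two main questions left open in \cite{Pollack2026}: whether there are infinitely many amicable pairs, and whether the constant $\frac12$ in \eqref{eq:amicable} can be raised to $2$. We obtain no new bound for $k\ge6$, because we can describe the joint distribution of the small prime factors of $n$ and $s(n)$, but not of longer runs of iterates. We also expect all three bounds to be far from the truth.

\subsection*{Definitions and notation}
We reserve $p,q,P$, with or without subscripts, for primes. We put $h(n):=\sigma(n)/n$. The functions $\omega(n)$ and $\Omega(n)$ count prime factors without and with multiplicity, and $P^+(n)$ is the largest prime factor of $n$, with $P^+(1):=1$. As in \cite{Pollack2026}, $n_{\le y}$ is the largest divisor of $n$ composed of primes not exceeding $y$, and $n_{>y}:=n/n_{\le y}$. We call $n$ \textsf{$y$-smooth} if $n=n_{\le y}$. A divisor $d$ of $n$ is \textsf{unitary} if $(d,n/d)=1$. Implied constants may depend on $k$.

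\subsection*{Statement of AI usage}
This article, including its proofs, was written by an AI system. The argument has not been checked in a proof assistant.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main-proof}

Throughout, $k\ge2$ is fixed and $x$ is large. A \textsf{cycle} means a $k$-cycle with at least one member in $[1,x]$. Since $A_k(x)$ is at most $k$ times the number of cycles, it suffices to count cycles. We often use the fact that any one member determines its cycle.

The bound $h(n)\ll\log_2(3n)$ \cite[Theorem 323]{HardyWright2008} shows that every member of a cycle is at most
\[
 X:=x(\log_2x)^k,
\]
and that $h(n)\le H:=(\log_2x)^2$ for all $n\le X$.

We need five lemmas. The first is the case $\beta=1$ of \cite[Theorem 1.1]{Pollack2011}.

\begin{lemma}\label{lem:gcd}
There is an absolute constant $\rho>0$ such that, for all large $X$ and all $G>\log X$,
\[
 \#\{n\le X:(n,\sigma(n))>G\}\le X/G^{\rho}.
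\]
\end{lemma}

With this $\rho$, define
\begin{gather*}
 \Delta:=\exp\{(\log_2x)^2\},\qquad G:=\Delta^{1/\rho},\qquad
 \Lambda:=\exp\{(\log_2x)^3\},\qquad B:=\exp\{(\log_2x)^6\},\\
 u:=2(\log_2x)^2,\qquad W:=X^{1/(2u)},\qquad Z:=W^{1/(4u)}.
\end{gather*}
In the list $\log x,\Delta,\Lambda,B,Z,W$, each term eventually exceeds any fixed power of the one before. Also, $\log Z=(\log x)^{1+o(1)}$. A set is \textsf{negligible} if it has $O(X/\Delta)$ elements. This quantity is of smaller order than each bound in Theorem~\ref{thm:main}.

Call $n\le X$ \textsf{ordinary} if
\begin{enumerate}
\item[(a)] $P^+(n)>W$;
\item[(b)] $n_{\le Z}\le W^{1/4}$ and $n_{\le\Lambda}\le\Lambda^u$;
\item[(c)] the squarefull part of $n$ is at most $\Delta^2$;
\item[(d)] $(n,\sigma(n))\le G$.
\end{enumerate}
Reductions of this kind also open the arguments of \cite{Pomerance1981,Pomerance2015,Pollack2026}.

\begin{lemma}\label{lem:ordinary}
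The integers $n\le X$ that are not ordinary form a negligible set.
\end{lemma}

\begin{proof}
For $10\le y\le X$, Rankin's trick gives
\[
 \#\{n\le X:n_{\le y}>y^u\}\le X\sum_{\substack{d>y^u\\P^+(d)\le y}}\frac1d
 \le Xe^{-u}\prod_{p\le y}\bigl(1-p^{-1+1/\log y}\bigr)^{-1}\ll Xe^{-u}\log y\ll\frac X\Delta.
\]
Taking $y=Z$ and $y=\Lambda$ deals with (b). If (a) fails, then either $n\le X^{1/2}$ or $n_{\le W}=n>W^u$, so taking $y=W$ deals with (a). The squarefull integers exceeding $\Delta^2$ have reciprocal sum $O(1/\Delta)$, which deals with (c). For (d), apply Lemma~\ref{lem:gcd}.
\end{proof}

Let $\mathcal N$ be the set of squarefree integers whose prime factors all lie in $(\Lambda,Z]$. For an ordinary $n$, put
\[
 n^*:=(n_{\le Z})_{>\Lambda}.
\]
This is a unitary divisor of $n$, and it belongs to $\mathcal N$ by (c).

The next lemma says that, as far as upper bounds go, the small prime factors of $n$ and $s(n)$ are independent. The method of varying the largest prime factor of $n$ is standard; see, for instance, \cite{Pollack2014}.

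\begin{lemma}\label{lem:pairs}
Consider those $n$ for which both $n$ and $s(n)$ are ordinary.
\begin{enumerate}
\item[(i)] If $a,b\le W^{1/4}$ are $Z$-smooth, then $O(GX\log X/(ab))$ of these $n$ have $a\mid n$ and $b\mid s(n)$.
\item[(ii)] Uniformly for $a,b\in\mathcal N$, at most $x(\log x)^{-2+o(1)}/(ab)$ of these $n$ have $n^*=a$ and $s(n)^*=b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $n=mP$ with $P:=P^+(n)$. Then $P\nmid m$, $m<X/W$, and $a\mid m$. Moreover $m>1$, since $s(n)$ is ordinary. We have
\[
 s(n)=Ps(m)+\sigma(m).
\]
Suppose that $b\mid s(n)$, and let $g:=(b,s(m))$. Then $g$ divides $\sigma(m)$, hence also $m$, and so $g\mid(n,\sigma(n))$. Thus $g\le G$. Given $m$, the prime $P$ lies in one residue class modulo $b/g$. As $P\le X/m$ and $X/m>W>b$, there are at most $2GX/(mb)$ choices for $P$. Summing over the multiples $m$ of $a$ proves (i).

In (ii) we may assume that $b\le W^{1/4}$, since otherwise there is no such $n$. The primes dividing $b$ exceed $\Lambda>G$, so now $g=1$. Given $m$, write $P=t_0+bt$, where $t_0\in[0,b)$ is fixed and $0\le t\le T:=X/(mb)$. Note that $T>W^{3/4}>Z^2$.

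For each prime $q\le Z$ not dividing $b$, the integer $t$ avoids the class modulo $q$ for which $q\mid P$. If $\Lambda<q\le Z$ and $q\nmid b\,s(m)\sigma(m)$, then $t$ avoids a second class, the one for which $q\mid s(n)$. Only $O(\log x)$ primes divide $b\,s(m)\sigma(m)$, so those among them that exceed $\Lambda$ have reciprocal sum $o(1)$.

We use Brun's sieve in the following form \cite[Theorem 2.2]{HalberstamRichert1974}. If $T\ge Z^2$ and $r_q\le\min\{2,q-1\}$ classes are removed modulo each prime $q\le Z$, then $O(T\prod_{q\le Z}(1-r_q/q))$ integers in $[0,T]$ remain. Hence the number of choices for $P$ is
\[
 \ll\frac X{mb}\cdot\frac{\log\Lambda}{(\log Z)^2}.
\]
Since $m/a$ has no prime factor in $(\Lambda,Z]$, the sum of $1/m$ is $O(\log\Lambda\log X/(a\log Z))$. The number of $n$ is therefore
\[
 \ll\frac X{ab}\cdot\frac{(\log\Lambda)^2\log X}{(\log Z)^3}=\frac{x}{ab}(\log x)^{-2+o(1)}.\qedhere
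\]
\end{proof}

Call a positive integer $N$ \textsf{dense} if
\[
 N_{\le Y}\ge Y^{1/4}/B\qquad\text{for all }2\le Y\le Z.
\]
This is a weak form of the condition defining integers with dense divisors, studied by Tenenbaum \cite{Tenenbaum1986}. We now show that dense integers are rare, even if a few extra primes may be inserted for free.

\begin{lemma}\label{lem:dense}
Let $\nu\in\{1,2\}$, and put $c_1:=1/9$ and $c_2:=1/78$. There is an absolute constant $C>1$ such that, uniformly for $J\ge0$,
\[
 \sum\frac{\nu^{\omega(N)}}N\le C^J(\log x)^{\nu-c_\nu+o(1)}.
\]
Here the sum is over those $N\in\mathcal N$ for which $NF$ is dense for some positive integer $F$ with $\Omega(F)\le J$.
\end{lemma}

\begin{proof}
Let $p_1<\dots<p_r$ be the primes in $(\Lambda,Z]$. Take independent random variables $\xi_j\in\{0,1\}$ with $\mathbb P(\xi_j=1)=\nu/(p_j+\nu)$, and set $N:=\prod_jp_j^{\xi_j}$. A given $N\in\mathcal N$ occurs with probability
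\[
 \frac{\nu^{\omega(N)}}N\prod_j\Bigl(1+\frac\nu{p_j}\Bigr)^{-1}\ge\frac{\nu^{\omega(N)}}{N(\log x)^\nu}.
\]
So it suffices to show that $N$ is counted in the sum with probability at most $C^J(\log x)^{-c_\nu+o(1)}$.

Start from $U_0:=1$. For $j\ge1$, let
\[
 V_j:=\frac{p_j}{p_j+1}U_{j-1}+\xi_j.
\]
If $V_j\ge0.249$, put $U_j:=V_j$. Otherwise put $U_j:=1$ and call $j$ a \textsf{reset}. We always have $U_j\ge0.249$ and $U_j\ge V_j\ge0.248$. Let $R_j$ be the number of resets among $1,\dots,j$.

We first show that if $N$ is counted, then
\begin{equation}\label{eq:resets}
 R_r\le6000J+O(\log_3x).
\end{equation}
Put $\lambda_j:=(\log\Lambda)\prod_{i\le j}(1+1/p_i)$. By Mertens' theorem, $\lambda_j=(1+o(1))\log p_j$, uniformly for $j\ge1$. The recurrence reads $\lambda_jV_j=\lambda_{j-1}U_{j-1}+\lambda_j\xi_j$, and therefore
\[
 \lambda_jV_j\ge\sum_{i\le j}\lambda_i\xi_i,\qquad\text{and}\qquad
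 \lambda_jV_j\ge\lambda_iU_i\quad\text{for }i<j.
\]
By the second inequality, two resets $i<j$ satisfy $\lambda_j>4\lambda_i$, so that $\log p_j\ge3\log p_i$. By the first, $\log N_{\le p_j}\le(0.249+o(1))\log p_j$ at every reset $j$. If $NF$ is dense, it follows that
\[
 \log B+\log F_{\le p_j}\ge\tfrac1{2000}\log p_j
\]
at every reset. As $\log p_j$ at least triples from one reset to the next, all but $O(\log_3x)$ resets have $\log B\le\frac1{4000}\log p_j$. Each of these satisfies $\log F_{\le p_j}/\log p_j\ge\frac1{4000}$. When this last ratio is summed over all resets, each prime factor of $F$, counted with multiplicity, contributes at most $1+\frac13+\frac19+\dots=\frac32$. This proves \eqref{eq:resets}.

Next we show that having so few resets is unlikely. Let
\[
 \psi(t):=\alpha+\beta t-t^{-\nu},\qquad
 (\alpha,\beta):=\begin{cases}(4.1,\ 0.29)&\text{if }\nu=1,\\(16.5,\ 0.151)&\text{if }\nu=2.\end{cases}
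\]
The function $\psi$ is increasing, with $\psi(0.248)>0.1$ and $\psi(1)<20$. Condition on $\xi_1,\dots,\xi_{j-1}$, and write $t:=U_{j-1}$, $p:=p_j$ and $t':=tp/(p+1)$. The conditional expectation of $\psi(V_j)$ is
\[
 \psi(t')+\frac\nu{p+\nu}\bigl(\psi(t'+1)-\psi(t')\bigr)
 =\psi(t)-\frac1p\Bigl\{\beta t-\nu\beta+\frac\nu{(t+1)^\nu}\Bigr\}+O\Bigl(\frac{1+t}{p^2}\Bigr),
\]
the terms involving $t^{-\nu}/p$ having cancelled. By convexity,
\[
 \frac1{t+1}\ge\frac{3-t}4\qquad\text{and}\qquad\frac2{(t+1)^2}\ge\frac{14-4t}{27}.
\]
So the expression in braces is at least $0.46+0.04t$ when $\nu=1$, and at least $0.216+0.002t$ when $\nu=2$. In both cases it is at least $c_\nu(\alpha+\beta t)\ge c_\nu\psi(t)$. Since $1+t\ll\psi(t)$, the conditional expectation is at most $(1-c_\nu/p+O(p^{-2}))\psi(t)$.

At a reset, $\psi(U_j)\le200\,\psi(V_j)$. Hence $200^{-R_j}\psi(U_j)\le200^{-R_{j-1}}\psi(V_j)$ for every $j$, and induction gives
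\[
 \mathbb E\bigl[200^{-R_r}\psi(U_r)\bigr]\le\psi(1)\prod_j\Bigl(1-\frac{c_\nu}{p_j}+O(p_j^{-2})\Bigr)=(\log x)^{-c_\nu+o(1)}.
\]
By Markov's inequality, \eqref{eq:resets} holds with probability at most $200^{6000J}(\log x)^{-c_\nu+o(1)}$.
\end{proof}

The last lemma is a truncated form of \eqref{eq:telescope}.

\begin{lemma}\label{lem:truncate}
Suppose that all members of the cycle $n_0,\dots,n_{k-1}$ are ordinary, and that $\Lambda\le y\le Z$. Then
\begin{equation}\label{eq:truncate}
 1-\frac{(\log x)^2}y\le\prod_{i=0}^{k-1}\bigl(h((n_i)_{\le y})-1\bigr)<1.
\end{equation}
Consequently,
\begin{equation}\label{eq:no-gap}
 (n_0\cdots n_{k-1})_{\le y}\ge y/(\log x)^2.
\end{equation}
\end{lemma}

\begin{proof}
The numbers $h(n_i)-1=n_{i+1}/n_i$ are at most $H$ and have product $1$, so each is at least $H^{1-k}$. The integer $(n_i)_{>y}$ exceeds $1$ by (a), and it has at most $\log x$ prime factors. Hence
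\[
 1<h((n_i)_{>y})\le(1-1/y)^{-\log x}=1+O(\log x/y).
\]
It follows that $0<h(n_i)-h((n_i)_{\le y})\ll H\log x/y$. Thus the ratio
\[
 \frac{h((n_i)_{\le y})-1}{h(n_i)-1}
\]
lies in $[0,1)$ and equals $1-O(H^k\log x/y)$. Multiplying these $k$ ratios gives \eqref{eq:truncate}.

The product in \eqref{eq:truncate} is a fraction with denominator $(n_0\cdots n_{k-1})_{\le y}$. Being less than $1$, it falls short of $1$ by at least the reciprocal of this denominator. That gives \eqref{eq:no-gap}.
\end{proof}

We come to the main step: a weakened form of \eqref{eq:no-gap} survives the removal of two consecutive members.

\begin{proposition}\label{prop:structural}
Outside a negligible set of cycles, all members are ordinary and, for every $i$, the product
\[
 n_{i+2}^*\,n_{i+3}^*\cdots n_{i+k-1}^*
\]
of $k-2$ consecutive terms is dense.
\end{proposition}

When $k=2$ the product is empty, and $1$ is not dense. In that case the proposition reproves the convergence of the reciprocal sum of the amicable numbers.

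\begin{proof}
By Lemma~\ref{lem:ordinary}, we may suppose that all members are ordinary. Suppose that the density condition fails for some $i$, and relabel so that $i=0$. Put $R:=n_2\cdots n_{k-1}$. By (b), for $Y\le Z$ we have $R_{\le Y}\le\Lambda^{ku}(n_2^*\cdots n_{k-1}^*)_{\le Y}$. Since $\Lambda^{ku+1}\le B$, there is a $Y\in[2,Z]$ with $R_{\le Y}<Y^{1/4}/\Lambda$. Rounding $Y$ down, we obtain a power of $2$, again called $Y$, for which
\begin{equation}\label{eq:R-small}
 R_{\le Y}<2Y^{1/4}/\Lambda.
\end{equation}
In particular $Y>(\Lambda/2)^4$. There are $O(\log x)$ possibilities for $Y$, and we fix one.

We begin by finding a divisor of convenient size in $n_0$ or $n_1$. Let $y:=Y^{3/4}$, so that $\Lambda\le y\le Z$. From \eqref{eq:no-gap} and \eqref{eq:R-small},
\[
 (n_0)_{\le y}(n_1)_{\le y}\ge\frac{y}{(\log x)^2R_{\le y}}>\frac{\Lambda Y^{1/2}}{2(\log x)^2}>Y^{1/2}.
\]
So $(n_j)_{\le y}>Y^{1/4}$ for some $j\in\{0,1\}$, and we fix $j$ as well. By (c), every prime power exactly dividing $(n_j)_{\le y}$ is at most $y$. If one of these prime powers exceeds $Y^{1/4}$, call it $e$. If none does, multiply them together one at a time, and let $e$ be the first partial product exceeding $Y^{1/4}$. Either way, $e$ is a $Y$-smooth unitary divisor of $n_j$ with
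\[
 Y^{1/4}<e\le Y^{3/4}.
\]
Write
\[
 (n_j)_{\le Y}=ef,\qquad(n_{1-j})_{\le Y}=f',\qquad(n_i)_{\le Y}=d_i\quad(2\le i\le k-1).
\]

Fix $f,f'$ and the $d_i$. Call $e$ \textsf{admissible} if it arises together with these data from some cycle. We claim that
\begin{equation}\label{eq:e-sum}
 \sum_{e\text{ admissible}}\frac1e\ll G(\log x)^3\,Y^{-1/4}.
\end{equation}
Put $\kappa:=(h(f')-1)\prod_{i=2}^{k-1}(h(d_i)-1)$. Applying \eqref{eq:truncate} with $Y$ in place of $y$, we see that every admissible $e$ satisfies
\[
 1-\frac{(\log x)^2}Y\le\bigl(h(e)h(f)-1\bigr)\kappa<1.
\]
Here $h(e)h(f)\le H$, so if an admissible $e$ exists, then $\kappa\ge1/(2H)$. As $h(f)\ge1$, the value $h(e)$ is confined to a fixed interval of length at most $2H(\log x)^2/Y\le(\log x)^3/Y$.

Now restrict to $E<e\le2E$. Distinct values of $h(e)$ then differ by at least $1/(4E^2)$. Also, $e$ is the reduced denominator of $h(e)$ multiplied by $(e,\sigma(e))$. This last factor is at most $G$, because $e$ is a unitary divisor of the ordinary number $n_j$. So each value of $h(e)$ comes from at most $G$ admissible $e$, and the range contributes at most
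\[
 \frac GE\Bigl(1+\frac{4E^2(\log x)^3}Y\Bigr)
\]
to the sum in \eqref{eq:e-sum}. Summing over $E=Y^{1/4},2Y^{1/4},4Y^{1/4},\dots$ up to $Y^{3/4}$ proves the claim.

It remains to count the possible $n_0$. By (b), both $ef$ and $f'$ are at most $W^{1/4}$. One of them divides $n_0$ and the other divides $s(n_0)$. So for given $e,f,f'$, Lemma~\ref{lem:pairs}(i) leaves $O(GX\log X/(eff'))$ choices for $n_0$. We sum on $e$ using \eqref{eq:e-sum}, and then on $f,f'\le X$. For each choice of the $d_i$, this gives
\[
 O\bigl(G^2X(\log x)^6\,Y^{-1/4}\bigr)
\]
values of $n_0$. The product of the $d_i$ is $R_{\le Y}$, so by \eqref{eq:R-small} there are $O(Y^{1/4}(\log x)^{k-2}/\Lambda)$ choices for the $d_i$. The powers of $Y$ cancel. After summing on $j$ and $Y$, the number of cycles is
\[
 \ll G^2X(\log x)^{k+5}/\Lambda,
\]
which is negligible.
\end{proof}

For odd $k$ there is a second constraint. Since $\sigma(n_i)=n_i+n_{i+1}$, we have
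\begin{equation}\label{eq:alternating}
 2n_0=\sigma(n_0)-\sigma(n_1)+\sigma(n_2)-\dots+\sigma(n_{k-1}),
\end{equation}
and the same holds after any cyclic relabeling.

We will need an estimate for primes that avoid the class $-1$ to several moduli. Given a set $\mathcal Q$ of odd primes not exceeding $\log_2x$, put
\[
 \theta(\mathcal Q):=\prod_{q\in\mathcal Q}\Bigl(1-\frac1{q-1}\Bigr)\le\exp\Bigl\{-\sum_{q\in\mathcal Q}\frac1q\Bigr\}.
\]
Let $\mathcal T(\mathcal Q)$ be the set of primes $p\in(\Lambda,Z]$ for which no $q\in\mathcal Q$ divides $p+1$. These primes lie in $\theta(\mathcal Q)\phi(M)$ reduced classes modulo $M:=\prod_{q\in\mathcal Q}q$, and $M\le4^{\log_2x}<\Lambda^{1/2}$. By the Brun--Titchmarsh inequality \cite[Theorem 3.9]{MontgomeryVaughan2007}, each such class contains $O(t/(\phi(M)\log t))$ primes up to $t$ whenever $t\ge\Lambda$. Partial summation now gives
\begin{equation}\label{eq:thin}
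 \sum_{p\in\mathcal T(\mathcal Q)}\frac1p\le C_1\,\theta(\mathcal Q)\log_2x,
\end{equation}
with an absolute constant $C_1$.

The next proposition refines the approach of \cite{Pollack2010}. Its point is that we obtain two unusual members rather than one.

\begin{proposition}\label{prop:odd}
Fix an odd $k\ge3$ and $\eta\in(0,1)$. All but $O_\eta(x/(\log x)^2)$ cycles consist of ordinary numbers and have at least two members $n_i$ with $\omega(n_i^*)\le\eta\log_2x$.
\end{proposition}

\begin{proof}
Implied constants in this proof may depend on $\eta$. We may again suppose that all members are ordinary. Define $\varepsilon>0$ by $\varepsilon\sum_q1/(q\log q)=\eta/2$, where the convergent sum runs over all primes, and put
\[
 w_q:=\frac{\varepsilon\log_2x}{q\log q}.
\]
Say that $n_i$ is \textsf{$q$-poor} if at most $w_q$ of the primes dividing $n_i^*$ are congruent to $-1$ modulo $q$. If $n_i$ is not $q$-poor, then $q^{\lceil w_q\rceil}\mid\sigma(n_i)$.

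Let $K\ge4/\varepsilon$ be a large constant, and choose a constant $Q$ with $\sum_{2<q\le Q}1/q\ge2^kK$. Sort the odd primes $q\le Q$ according to the set of indices $i$ for which $n_i$ is $q$-poor. Some set $I$ of indices corresponds to a set $\mathcal Q$ of primes with $\sum_{q\in\mathcal Q}1/q\ge K$. There are $O(1)$ possibilities for $\mathcal Q$, and we fix one.

Suppose first that $\#I\le1$, and relabel so that $I\subseteq\{0\}$. Put $D:=\prod_{q\in\mathcal Q}q^{\lceil w_q\rceil}$. Then
\[
 (\log x)^4\le(\log x)^{\varepsilon K}\le D\le(\log x)^{O(1)},
\]
and $D$ has at most $(\log_2x)^{O(1)}$ divisors. By \eqref{eq:alternating}, $\sigma(n_0)\equiv2n_0\pmod D$. Writing $n_0=mP$ with $P:=P^+(n_0)$, this becomes
\[
 (\sigma(m)-2m)P\equiv-\sigma(m)\pmod D.
\]
Let $g:=(D,\sigma(m)-2m)$. Then $g\mid\sigma(m)$, and as $g$ is odd, $g\mid m$. Given $m$, the prime $P$ lies in one class modulo $D/g$. Since $X/m>W>D$, there are at most $2gX/(mD)$ choices for $P$. We sum over the multiples $m\le X$ of $g$, and then over $g\mid D$. The number of possible $n_0$ is
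\[
 \ll(\log_2x)^{O(1)}X\log X/D\ll x/(\log x)^2.
\]

So we may suppose that $\#I\ge2$. For $i\in I$, at most $\sum_{q}w_q=\frac\eta2\log_2x$ prime factors of $n_i^*$ lie outside $\mathcal T(\mathcal Q)$. If $\omega(n_i^*)>\eta\log_2x$, then $n_i$ has at least $r:=\lceil\frac\eta2\log_2x\rceil$ prime factors in $\mathcal T(\mathcal Q)$. By \eqref{eq:thin}, the number of such integers up to $X$ is at most
\[
 X\,\frac{(C_1e^{-K}\log_2x)^r}{r!}\le X\Bigl(\frac{2C_1e^{1-K}}\eta\Bigr)^r.
\]
This is $O(x/(\log x)^2)$ once $K$ is large enough in terms of $\eta$. In all remaining cycles, $\omega(n_i^*)\le\eta\log_2x$ for every $i\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Discard the exceptional cycles of Proposition~\ref{prop:structural}. In each of the three cases we find a labeling for which the pair $a:=n_0^*$, $b:=n_1^*$ belongs to a small set $\mathcal E$. By Lemma~\ref{lem:pairs}(ii), the number of such cycles is at most
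\begin{equation}\label{eq:master}
 x(\log x)^{-2+o(1)}\sum_{(a,b)\in\mathcal E}\frac1{ab}.
\end{equation}

\medskip
\noindent\textbf{Case I: $k=3$.}

Each $n_i^*$ is dense, and we first deduce that it has many prime factors. Write $n_i^*=p_1\cdots p_r$ with $p_1<\dots<p_r$, and put $S_j:=\log(Bp_1\cdots p_j)$ for $0\le j\le r$. Letting $Y$ increase to $p_{j+1}$ in the definition of density gives $\log p_{j+1}\le4S_j$, so that $S_{j+1}\le5S_j$. Taking $Y=Z$ gives $S_r\ge\frac14\log Z$. Hence
\[
 \omega(n_i^*)\ge w:=\frac1{\log5}\log\frac{\log Z}{4\log B}=\Bigl(\frac1{\log5}+o(1)\Bigr)\log_2x.
\]

Next we show that these primes must come from sparse sets. Let $\mathcal Q_i$ be the set of odd primes $q\le\log_2x$ that do not divide $\sigma(n_i)$, and write $\theta_i:=\theta(\mathcal Q_i)$. Every prime factor of $n_i^*$ lies in $\mathcal T(\mathcal Q_i)$. By \eqref{eq:alternating}, an odd prime $q\le\log_2x$ that belongs to no $\mathcal Q_i$ divides every member of the cycle. The largest member $n$ has $h(n)<2$, so such primes have reciprocal sum less than $1$. Therefore
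\[
 \theta_0\theta_1\theta_2\le\exp\Bigl\{1-\sum_{2<q\le\log_2x}\frac1q\Bigr\}\ll\frac1{\log_3x}.
\]
Relabel so that $\theta_2$ is the largest of the three. Then $\theta_0\theta_1\ll(\log_3x)^{-2/3}$.

There are at most $4^{\log_2x}=(\log x)^{O(1)}$ possibilities for $\mathcal Q_0$ and $\mathcal Q_1$. Fix one. Since $\omega(a)\ge w$ and $0<\theta_0\le1$, the estimate \eqref{eq:thin} gives
\[
 \sum_a\frac1a\le\theta_0^{\,w}\prod_{p\in\mathcal T(\mathcal Q_0)}\Bigl(1+\frac1{\theta_0p}\Bigr)\le\theta_0^{\,w}(\log x)^{C_1}.
\]
The same bound holds for the sum on $b$, with $\theta_1$ in place of $\theta_0$. By \eqref{eq:master}, the number of cycles is at most
\[
 x(\log x)^{O(1)}(\log_3x)^{-2w/3}
 =x\exp\Bigl\{-\Bigl(\frac2{3\log5}+o(1)\Bigr)\log_2x\,\log_4x\Bigr\}.
\]
As $2/(3\log5)=0.414\ldots>2/5$, the bound for $A_3(x)$ follows.

\medskip
\noindent\textbf{Case II: $k=4$.}

Now $N:=ab$ is dense. Since $(n_0,n_1)=(n_0,\sigma(n_0))\le G<\Lambda$, the integers $a$ and $b$ are coprime. Thus $N\in\mathcal N$, and each $N$ arises from at most $2^{\omega(N)}$ pairs $(a,b)$. By Lemma~\ref{lem:dense} with $\nu=2$ and $J=0$, the quantity \eqref{eq:master} is at most $x(\log x)^{-1/78+o(1)}$. This gives the bound for $A_4(x)$.

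\medskip
\noindent\textbf{Case III: $k=5$.}

Fix a small $\eta>0$, and discard also the exceptional cycles of Proposition~\ref{prop:odd}. Call $a\in\mathcal N$ \textsf{short} if $\omega(a)\le\eta\log_2x$. With $\delta:=\eta\log(e/\eta)$, we have
\begin{equation}\label{eq:short}
 \sum_{a\text{ short}}\frac1a\le\eta^{-\eta\log_2x}\prod_{\Lambda<p\le Z}\Bigl(1+\frac\eta p\Bigr)\le(\log x)^\delta.
\end{equation}
At least two of the $n_i^*$ are short. Any two positions in a $5$-cycle are at most two steps apart. So we can relabel so that $n_0^*$ is short and one of $n_1^*,n_2^*$ is short.

If $n_1^*$ is short, then \eqref{eq:master} and \eqref{eq:short} bound the number of cycles by $x(\log x)^{-2+2\delta+o(1)}$.

Suppose instead that $n_2^*$ is short. Proposition~\ref{prop:structural} says that $n_0^*n_1^*n_2^*$ is dense. In other words, $bF$ is dense for $F:=n_0^*n_2^*$, and $\Omega(F)\le2\eta\log_2x$. We apply Lemma~\ref{lem:dense} with $\nu=1$ to the sum on $b$, and \eqref{eq:short} to the sum on $a$. Then \eqref{eq:master} is at most
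\[
 x(\log x)^{-10/9+\delta+2\eta\log C+o(1)}.
\]
We have $10/9>11/10$, and $\delta\to0$ as $\eta\to0$. Choosing $\eta$ small enough gives the bound for $A_5(x)$ and completes the proof.
\end{proof}

\begin{thebibliography}{99}
\providecommand{\bysame}{\leavevmode\hbox to3em{\hrulefill}\thinspace}

\bibitem{Borho1974}
W. Borho,
\emph{Eine Schranke f\"ur befreundete Zahlen mit gegebener Teileranzahl},
Math. Nachr. \textbf{63} (1974), 297--301.

\bibitem{Dickson1913}
L.~E. Dickson,
\emph{Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors},
Amer. J. Math. \textbf{35} (1913), 413--422.

\bibitem{Erdos1974}
P. Erd\H{o}s,
\emph{On the distribution of numbers of the form $\sigma(n)/n$ and on some related questions},
Pacific J. Math. \textbf{52} (1974), 59--65.

\bibitem{Erdos1976}
\bysame,
\emph{On asymptotic properties of aliquot sequences},
Math. Comp. \textbf{30} (1976), 641--645.

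\bibitem{HalberstamRichert1974}
H. Halberstam and H.-E. Richert,
\emph{Sieve methods},
London Mathematical Society Monographs, no.~4, Academic Press, London, 1974.

\bibitem{HardyWright2008}
G.~H. Hardy and E.~M. Wright,
\emph{An introduction to the theory of numbers},
6th ed., Oxford University Press, Oxford, 2008.

\bibitem{KPP2009}
M. Kobayashi, P. Pollack, and C. Pomerance,
\emph{On the distribution of sociable numbers},
J. Number Theory \textbf{129} (2009), 1990--2009.

\bibitem{Moews}
D. Moews,
\emph{A list of aliquot cycles of length greater than $2$},
online table, \url{http://djm.cc/sociable.txt}.

\bibitem{MontgomeryVaughan2007}
H.~L. Montgomery and R.~C. Vaughan,
\emph{Multiplicative number theory I. Classical theory},
Cambridge Studies in Advanced Mathematics, vol.~97,
Cambridge University Press, Cambridge, 2007.

\bibitem{Pollack2010}
P. Pollack,
\emph{A remark on sociable numbers of odd order},
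J. Number Theory \textbf{130} (2010), 1732--1736.

\bibitem{Pollack2011}
\bysame,
\emph{On the greatest common divisor of a number and its sum of divisors},
Michigan Math. J. \textbf{60} (2011), 199--214.

\bibitem{Pollack2014}
\bysame,
\emph{Some arithmetic properties of the sum of proper divisors and the sum of prime divisors},
Illinois J. Math. \textbf{58} (2014), 125--147.

\bibitem{Pollack2026}
\bysame,
\emph{Amicable numbers},
preprint (2026), arXiv:2610.05661.

\bibitem{Pomerance1981}
C. Pomerance,
\emph{On the distribution of amicable numbers. II},
J. reine angew. Math. \textbf{325} (1981), 183--188.

\bibitem{Pomerance2015}
\bysame,
\emph{On amicable numbers},
Analytic Number Theory, Springer, Cham, 2015, pp.~321--327.

\bibitem{Poulet1918}
P. Poulet,
\emph{Question 4865},
L'Interm\'ediaire des Math\'ematiciens \textbf{25} (1918), 100--101.

\bibitem{Wirsing1959}
E. Wirsing,
\emph{Bemerkung zu der Arbeit \"uber vollkommene Zahlen},
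Math. Ann. \textbf{137} (1959), 316--318.

\end{thebibliography}
\end{document}
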